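\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}

\title{Truthful Non-Bossy Mechanisms without Neutrality:\\ A Characterization and its Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic mechanisms that allocate indivisible goods without payments. Babaioff and Manaker Morag proved that, on permutations-closed classes of strict preferences containing the lexicographic ones, every truthful, non-bossy, and neutral mechanism is a serial-quota mechanism. What remains true when the mechanism may treat different goods differently?

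We replace neutrality by a condition on the set of outcomes alone: there is one allocation all of whose relabelings can occur. We characterize the truthful and non-bossy mechanisms satisfying this condition, for any numbers of agents and goods, assuming neither efficiency nor quotas. Bundle sizes must be constant. Each agent who receives at least two goods picks them in one turn from all remaining goods. Between these turns, agents who receive one good may trade, by the trading-cycles mechanisms of house allocation. We also show that the serial-quota theorem needs neutrality only at identical profiles, that it holds on every convex permutations-closed class of additive valuations for goods or for chores, and that it has a counterpart for preferences with ties.
\end{abstract}

\section{Introduction}

When indivisible goods are allocated without money, truthfulness is a severe constraint, and describing the mechanisms that satisfy it is a basic problem. Amanatidis, Birmpas, Christodoulou and Markakis \cite{ABCM} solved it for two additive agents who must share all the goods. For any number of agents, and with disposal allowed, Babaioff and Manaker Morag \cite{BM} solved it under two further assumptions. The mechanism is \emph{non-bossy}: a change of report that keeps an agent's own bundle keeps every bundle. It is also \emph{neutral}: renaming the goods in all reports renames them in the outcome. They show that such a mechanism is a \emph{serial-quota mechanism}, in which the agents arrive in a fixed order and each takes a fixed number of goods. Their theorem covers every permutations-closed class of strict monotone preferences that contains the lexicographic preferences.

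Neutrality is a constraint at every profile, and it excludes common procedures. It is violated whenever an agent has priority for a particular good, as in top trading cycles, or when the next picker depends on what was picked before. The lexicographic assumption is also restrictive, since it needs item values that differ by exponentially large factors. We therefore ask:

\medskip
\emph{Which truthful and non-bossy mechanisms are there when the names of the goods may matter, and how rich must the preferences be for a characterization to hold?}

\subsection{Our Main Result: A Characterization without Neutrality}

Call a mechanism \emph{quota-sovereign} if there is some allocation all of whose relabelings are possible outcomes. Every neutral mechanism is quota-sovereign. The condition does not say at which profiles these outcomes occur, and it does not forbid outcomes with other bundle sizes.

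Our characterization uses the following mechanisms. Each agent has a fixed quota. She is a \emph{unit agent} if her quota is one, and a \emph{large agent} if it is at least two. A \emph{trade-and-pick mechanism} alternates between two steps. In a \emph{trading round}, some of the unit agents (possibly none) receive their goods, based only on the reports of unit agents. Then one large agent picks her entire bundle from all remaining goods. Each step may depend on the bundles assigned so far. Trading rounds are opening phases of the trading-cycles mechanisms of Pycia and \"Unver \cite{PU}. The formal definition and the exact correspondence are in Section~\ref{sec:tap}.

\begin{theorem}\label{thm:main}
Let $\PP$ be any class of strict monotone preferences that contains the lexicographic preferences, and let $f$ be a mechanism on $\PP$ that may leave goods unallocated. Then $f$ is truthful, non-bossy, and quota-sovereign if and only if it is a trade-and-pick mechanism.
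\end{theorem}

If at most one agent has quota one, no trade is possible. The theorem then says that $f$ is a \emph{sequential-quota mechanism}: the agents pick their fixed quotas one after another, and the identity of the next picker may depend on the earlier picks.

With two unit agents there are other mechanisms. Take quotas $(1,1,2)$, and let agents $1$ and $2$ own complementary nonempty sets of goods. Each of them receives her favorite good. If the favorites coincide, the owner receives that good and the other receives her second choice. Agent $3$ then picks two goods. Here no agent always gets her first choice.

The proof also applies to classes that contain no lexicographic preference, and to chores. A \emph{size-lexicographic} preference compares bundles first by size, and compares bundles of equal size lexicographically. Such preferences are induced by additive valuations whose item values are all nearly equal.

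\begin{theorem}\label{thm:size}
Let $\PP$ be any class of strict monotone preferences, over goods or over chores, that contains the size-lexicographic preferences. A mechanism on $\PP$ is truthful and non-bossy, and is quota-sovereign when restricted to size-lexicographic profiles, if and only if it is a trade-and-pick mechanism.
\end{theorem}

Some assumption on the outcomes and some assumption on the preferences are both needed. The conclusion can fail when a single relabeling is missing from the range. It can also fail for a neutral mechanism on a permutations-closed class of strict monotone preferences. Both examples are in Appendix~\ref{app:examples}.

\paragraph{Proof outline.}
We first show that bundle sizes are constant on lexicographic profiles (Lemma~\ref{lem:quotas}). We then fix a large agent $i$ and an outcome. Between $i$ and any other agent, one of the two can obtain every single-good exchange with the other (Lemma~\ref{lem:exchange}). This determines which agents are \emph{ahead} of $i$. The main step shows that, when these are all unit agents, they keep their goods whatever the remaining agents report, and $i$ chooses freely from the other goods (Lemmas~\ref{lem:menu} and~\ref{lem:others}). This identifies the first round and the first picker, and induction gives the rest. Finally, a minimal-counterexample argument extends the description to all of $\PP$.

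\subsection{Implications of Our Main Results}

\subsubsection{Serial-Quota Mechanisms and Cardinal Preferences}

Our first consequence contains the theorem of \cite{BM}. It uses neutrality only when all agents agree, and the class need not be permutations-closed.

\begin{corollary}\label{cor:neutral}
Let $\PP$ be as in Theorem~\ref{thm:main} (respectively, Theorem~\ref{thm:size}). A truthful and non-bossy mechanism on $\PP$ is a serial-quota mechanism if and only if it is neutral on the profiles in which all agents report the same lexicographic (respectively, size-lexicographic) preference.
\end{corollary}

For a class $\VV$ of valuations, let $\VV_{\neq}$ be the set of its members that give distinct values to distinct bundles.

\begin{application}\label{app:convex}
Let $\VV$ be any convex permutations-closed class of additive valuations, over goods or over chores, with $\VV_{\neq}\neq\emptyset$. A mechanism is truthful, non-bossy, and neutral on $\VV_{\neq}$ if and only if it is a serial-quota mechanism on $\VV_{\neq}$.
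\end{application}

For example, a promise that all item values lie in $[1,1+\varepsilon]$ creates no new mechanisms.

The treatment of ties is raised as an open direction in \cite{BM}. We determine when the description survives up to tie-breaking.

\begin{application}\label{app:ties}
Let $\PP$ be any class of weakly monotone preferences containing the lexicographic preferences, and let $f$ be truthful, non-bossy, and quota-sovereign on $\PP$. The following are equivalent.
\begin{enumerate}
\item[(i)] No agent can ever obtain a proper superset of her bundle by changing her report.
\item[(ii)] There is a trade-and-pick mechanism $g$ such that every profile $P$ has a strict refinement $P'$ with $f(P)=g(P')$.
\end{enumerate}
\end{application}

Condition (i) follows from truthfulness if every additional good strictly improves a bundle. So it always holds for additive valuations with positive item values, ties included.

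\subsubsection{Fairness of Truthful Mechanisms}

The fairness bounds of \cite{BM} hold with quota-sovereignty in place of neutrality. The definitions are recalled in Section~\ref{sec:fair}.

\begin{application}\label{app:fair}
Let $n\ge2$ and $m\ge n+2$, and let $f$ be truthful, non-bossy, and quota-sovereign on the strict additive valuations over goods. Then $f$ is not $\rho$-MMS for any $\rho>1/\lfloor (m-n+2)/2\rfloor$. If $f$ is EF1, it allocates at most $n+1$ goods.
\end{application}

\subsection{Future Work}

We do not characterize truthful and non-bossy mechanisms with an arbitrary range. That problem contains the classification of group strategy-proof unit-demand mechanisms under arbitrary constraints (Example~\ref{ex:range}). We also do not know whether convexity can be removed from Application~\ref{app:convex}, since our counterexample uses non-additive preferences. For ties, we do not determine which tie-breaking rules are non-bossy, or which mechanisms violate condition~(i).

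\subsection{Related Work}

\paragraph{Neutral mechanisms.}
The closest work is \cite{BM}, whose plan of passing through lexicographic preferences we follow. Earlier serial-quota characterizations \cite{Papai00,Hatfield,HL} assume a form of efficiency. Chernulich and Yenmez \cite{CY} recently gave one for neutral, non-wasteful rules whose inputs are rankings of the goods. For one good per agent the result is due to Svensson \cite{Svensson}. In that model, Sen and Singh weakened neutrality to neutrality at identical profiles, as reported in \cite{Ties}.

\paragraph{Mechanisms that are not neutral.}
P\'apai \cite{Papai01} obtains sequential dictatorships from truthfulness, non-bossiness, and \emph{citizen sovereignty}, from which we take our term. Her domain consists of all strict preferences, including non-monotone ones. Hatfield \cite{Hatfield} obtains sequential dictatorships for efficient mechanisms with a prescribed common quota larger than one. Hosseini and Larson \cite{HL} study efficient mechanisms with prescribed quotas and lexicographic preferences, and also arrive at sequential dictatorships when neutrality is dropped. Root and Ahn \cite{RA} treat general constraints, and obtain sequential dictatorships for unrestricted preferences over bundles of bounded size. When all quotas are one, the efficient mechanisms are characterized by Pycia and \"Unver \cite{PU}; see also Bade \cite{Bade}.

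Once bundle sizes are known to be constant, quota-sovereignty of a truthful and non-bossy mechanism amounts to efficiency among allocations of those sizes. The two extreme cases, in which all agents are large or all are unit agents, are then close to these earlier results. Our contributions are the derivation of constant sizes, the description of how unit and large agents interact, and the extension to the preference classes above.

\section{The Ordinal Model}

There are $n$ agents and a set $\MM$ of $m$ goods. For $b\in S$ and $c\notin S$ we write $S-b+c$ for $(S\setminus\{b\})\cup\{c\}$.

\subsection{Preferences}

A \emph{preference} is a complete and transitive relation on the subsets of $\MM$. It is \emph{strict} if it has no ties, and \emph{(weakly) monotone} if every set is weakly preferred to its subsets. For chores, monotonicity is reversed. We say that a set has a \emph{better size} than another if it is strictly larger in the case of goods, or strictly smaller in the case of chores. In proofs we call the items goods in both cases.

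A \emph{ranking} is a linear order of $\MM$, from best to worst. It \emph{lists $T$ first} if $T$ is a prefix of it. The \emph{lexicographic} preference of a ranking prefers $S$ to $T$ if the first good of the symmetric difference $S\triangle T$ belongs to $S$. The \emph{size-lexicographic} preference of a ranking prefers the set of better size, and uses the lexicographic comparison for sets of equal size.

\subsection{Mechanisms}

An \emph{allocation} is a list $A=(A_1,\dots,A_n)$ of disjoint subsets of $\MM$. A \emph{quota vector} $q$ consists of nonnegative integers with $\sum_i q_i\le m$, and $A$ is a \emph{$q$-allocation} if $|A_i|=q_i$ for all $i$. The $q$-allocations are exactly the relabelings of any one of them.

A \emph{mechanism} $f$ on $\PP$ maps each profile $P\in\PP^n$ to an allocation, its \emph{outcome}. The \emph{menu} of agent $i$ at $P$ is $\{f_i(P_i',P_{-i}):P_i'\in\PP\}$. It does not depend on her own report.

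\begin{definition}
A mechanism $f$ is
\begin{itemize}
\item \emph{truthful} if every agent always receives a most preferred bundle of her menu;
\item \emph{non-bossy} if $f_i(P_i',P_{-i})=f_i(P)$ implies $f(P_i',P_{-i})=f(P)$;
\item \emph{neutral} on a set of profiles closed under relabeling if $f(\pi P)=\pi f(P)$ for every $P$ in the set and every permutation $\pi$ of $\MM$;
\item \emph{quota-sovereign} if, for some $q$, every $q$-allocation is an outcome of $f$.
\end{itemize}
\end{definition}

\subsection{Trade-and-Pick Mechanisms}\label{sec:tap}

Let $U$ be a set of agents and $W$ a set of goods. A \emph{partial matching} $\mu$ assigns distinct goods $\mu_j\in W$ to some of the agents $j\in U$, who are called \emph{matched}.

\begin{definition}[Trading round]
A \emph{trading round} is a map $t$ from profiles of rankings of $W$ by $U$ to partial matchings, such that the following hold whenever $t(\sigma)=\mu$.
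\begin{enumerate}
\item[(T1)] We have $t(\sigma')=\mu$ for every $\sigma'$ in which each matched agent $j$ still ranks below $\mu_j$ all the goods she ranked below it in $\sigma$. The rankings of unmatched agents in $\sigma'$ are arbitrary.
\item[(T2)] For every assignment $\nu\ne\mu$ of distinct goods of $W$ to the matched agents, some matched agent $j$ ranks $\mu_j$ above $\nu_j$.
\end{enumerate}
\end{definition}

\begin{definition}[Trade-and-pick mechanism]
Fix a quota vector. Agents of quota zero receive nothing and are ignored. Unit agents rank goods by their preferences over singletons. A \emph{trade-and-pick mechanism} is defined recursively.
\begin{itemize}
\item If there is no large agent, it is a trading round that always matches all unit agents.
\item Otherwise it runs a trading round among the unit agents, with result $\mu$. A large agent $i$, determined by $\mu$, takes her favorite $q_i$-subset $T$ of the remaining goods. The remaining agents and goods are handled by a trade-and-pick mechanism with the same quotas, determined by $(\mu,T)$.
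\end{itemize}
\end{definition}

The definition makes sense for all strict preferences, monotone or not. A round with a single agent either never matches her or always gives her her favorite good, by (T1) and (T2). So with at most one unit agent we obtain exactly the sequential-quota mechanisms.

Trading rounds belong to the known theory of house allocation. There each agent receives exactly one good and may report any ranking. A mechanism in that model is truthful, non-bossy, and Pareto-efficient if and only if it is a \emph{trading-cycles mechanism} \cite{PU}, a class that includes the braids of \cite{Bade}. For a map $t$ from ranking profiles to partial matchings, let $t^+$ be the following house allocation mechanism: run $t$, let two additional agents pick one good each, and then let the unmatched agents pick in a fixed order.

\begin{claim}\label{claim:tc}
The trading rounds that always match everyone are exactly the trading-cycles mechanisms. If $|W|\ge|U|+2$, as is the case whenever a large agent remains, then $t$ is a trading round if and only if $t^+$ is a trading-cycles mechanism.
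\end{claim}

The proof is in Appendix~\ref{app:tc}. No other proof uses this claim or the theorem of \cite{PU}.

\section{A Characterization for Strict Ordinal Preferences}

We prove Theorems~\ref{thm:main} and~\ref{thm:size} together. Let $\LL\subseteq\PP$ be the class of lexicographic preferences in the first case, and of size-lexicographic preferences in the second. We identify its members with rankings. Only two properties of $\LL$ are used.
\begin{enumerate}
\item[(L1)] Sets of equal size are compared lexicographically.
\item[(L2)] If a member of $\LL$ lists $T$ first and strictly prefers $Z$ to $T$, then $Z$ has a better size than $T$, and every member of $\LL$ strictly prefers $Z$ to $T$.
\end{enumerate}
In the lexicographic case (L2) holds because $Z$ must be a proper superset of $T$. In the size-lexicographic case it holds because $T$ is the best set of its size.

\subsection{Monotonicity}

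We use the following standard fact throughout; see \cite{Svensson,Papai01,BM}.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $f$ be truthful and non-bossy. If an agent switches to a strict preference under which her current bundle is the best one in her menu, the outcome does not change. This holds in particular for a \emph{push-up}, that is, when every set that the new preference ranks above her bundle was already strictly preferred to it.
\end{lemma}

\begin{proof}
Truthfulness keeps her bundle, and non-bossiness then keeps the outcome.
\end{proof}

The next lemma gives the easy direction of both theorems.

\begin{lemma}\label{lem:easy}
A trade-and-pick mechanism $g$ with quotas $q$ is truthful and non-bossy on all strict preferences. Moreover, if $A$ is a $q$-allocation and $g(P)\neq A$, then some agent $k$ strictly prefers $g_k(P)$ to $A_k$. In particular, $g(P)=A$ if $P\in\LL^n$ and every agent $k$ lists $A_k$ first.
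\end{lemma}

\begin{proof}
We use induction on the number of large agents. Compare the true report of an agent $k$ with another report.

Suppose that under at least one of them she is not matched in the first round. By (T1), the round has the same result under both. If $k$ is the picker, she chooses from the same goods, and the continuation depends on her report only through her bundle. Otherwise the pick is also the same, and induction applies.

Suppose that she is matched under both reports, receiving $a$ when truthful and $b$ otherwise, with $b$ at least as good as $a$. Consider a ranking that starts with $b$, followed by $a$ if $a\ne b$. By (T1), it gives the same round result as each of the two reports. Hence $a=b$ and the outcomes coincide. This proves truthfulness and non-bossiness.

Finally, suppose no agent strictly prefers $g(P)$ to $A$. By (T2), the first round agrees with $A$. So $A_i$ is available to the picker $i$, and she takes it. Induction gives $g(P)=A$.
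\end{proof}

\subsection{Constant Quotas}

From here until the end of Section~\ref{sec:extend}, $f$ satisfies the assumptions of Theorem~\ref{thm:main} or Theorem~\ref{thm:size}. Fix $q$ such that every $q$-allocation is an outcome on $\LL^n$. In Theorem~\ref{thm:size} such a $q$ exists by assumption. In Theorem~\ref{thm:main} it exists because every outcome is also an outcome on $\LL^n$: listing one's bundle first lexicographically is a push-up of any strict monotone preference.

Call two allocations $A,B$ \emph{nested} if, for every $k$, either $A_k\subseteq B_k$ or $B_k\subseteq A_k$. Every allocation $B$ is nested with some $q$-allocation. Indeed, let each agent keep $\min(q_k,|B_k|)$ of her goods, and then fill the quotas with goods that nobody kept.

\begin{lemma}\label{lem:quotas}
The outcomes of $f$ on $\LL^n$ are exactly the $q$-allocations.
\end{lemma}

\begin{proof}
By (L2) and Lemma~\ref{lem:mono}, an outcome $B$ on $\LL^n$ is the outcome at every profile in $\LL^n$ where each agent $k$ lists $B_k$ first. Let $A$ be a $q$-allocation nested with $B$. It is also an outcome on $\LL^n$, so the same holds for $A$. Give each agent a ranking in which both $A_k$ and $B_k$ are prefixes. The outcome is both $A$ and $B$, so $A=B$.
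\end{proof}

\subsection{Allocation under Lexicographic Preferences}

By Lemma~\ref{lem:quotas} and (L1), the following proposition applies to the restriction of $f$ to $\LL^n$.

\begin{proposition}\label{prop:lex}
Let $h$ be a truthful and non-bossy mechanism on lexicographic preferences whose outcomes are exactly the $q$-allocations. Then $h$ is a trade-and-pick mechanism.
\end{proposition}

In this subsection all reports are rankings, and all outcomes and menus are those of $h$. Agents of quota zero cannot affect the outcome, by non-bossiness, so we remove them. We use four facts.
\begin{enumerate}
\item[(F1)] Switching to a ranking that lists one's current bundle first keeps the outcome.
\item[(F2)] If $A$ is a $q$-allocation and every agent $k$ lists $A_k$ first, the outcome is $A$.
\item[(F3)] An agent receives the first good in her ranking that occurs in some bundle of her menu.
\item[(F4)] If $a$ immediately precedes $b$ in an agent's ranking and she does not receive $a$, then swapping $a$ and $b$ in her ranking keeps the outcome.
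\end{enumerate}
Fact (F1) follows from Lemma~\ref{lem:mono}, (F2) follows from (F1), and (F3) is immediate. For (F4), let $T$ be her bundle. The swap can change the comparison of a set $Z$ with $T$ only if $a$ was the first good of $Z\triangle T$. As $a\notin T$, such a set $Z$ was already preferred to $T$. So the swap is a push-up.

If $T'=T-b+c$, we write $\langle T',T\rangle$ for a ranking that lists $T\cap T'$, then $c$, then $b$. Among the sets of this size, it ranks $T'$ first and $T$ second.

\subsubsection{The Exchange Lemma}

The next proof adapts the linked-domain argument of Aswal, Chatterji and Sen \cite{ACS}. It is also related to the local dictators of \cite{RA}.

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $A$ be a $q$-allocation and let $i$ be a large agent.
\begin{enumerate}
\item[(a)] If $b\in A_i$ and $c$ is unallocated in $A$, then $A_i-b+c$ is in $i$'s menu at every profile with outcome $A$.
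\item[(b)] For each $j\neq i$, at least one of the following holds.
\begin{enumerate}
\item[(b1)] At every profile with outcome $A$, the menu of $i$ contains $A_i-b+c$ for all $b\in A_i$ and $c\in A_j$.
\item[(b2)] At every profile with outcome $A$, the menu of $j$ contains $A_j-c+b$ for all $b\in A_i$ and $c\in A_j$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If this fails at some profile, then $i$ can switch to $\langle A_i-b+c,A_i\rangle$ and the outcome remains $A$. By (F1), all other agents can then list their bundles first. This contradicts (F2).

(b) A \emph{split} is a $q$-allocation obtained from $A$ by redistributing $A_i\cup A_j$ between $i$ and $j$. Two splits are \emph{adjacent} if they differ by exchanging one good of $i$ with one good of $j$. For an ordered pair $(X,Y)$ of adjacent splits, say that
\begin{itemize}
\item \emph{$i$ wins} $(X,Y)$ if $X_i$ is in her menu at every profile with outcome $Y$;
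\item \emph{$j$ wins} $(X,Y)$ if $Y_j$ is in her menu at every profile with outcome $X$.
\end{itemize}

\emph{Step 1: every pair has a winner.} Fix a profile $Q$ in which $i$ reports $\langle X_i,Y_i\rangle$, agent $j$ reports $\langle Y_j,X_j\rangle$, and every other agent $k$ lists $A_k$ first. Suppose $i$ does not win, and take a profile with outcome $Y$ at which $X_i$ is not in her menu. Switching $i$ to $Q_i$ keeps the outcome. By (F1), so does then switching the others to their reports in $Q$. Hence $h(Q)=Y$. Likewise, if $j$ does not win, then $h(Q)=X$. These cannot both hold.

\emph{Step 2: if $i$ wins $(X,Y)$, and $Z$ equals $X$ or is adjacent to both $X$ and $Y$, then $j$ does not win $(Z,Y)$.} Let $i$ list $Z_i$ first, using $\langle Z_i,X_i\rangle$ if $Z\neq X$. Let $j$ list $Y_j$ first, and let every other agent $k$ list $A_k$ first. By (F2), agent $i$ could make the outcome $Y$. So $X_i$ is in her menu, and she receives $Z_i$ or $X_i$. By (F2), agent $j$ could make the outcome $Z$. So if she won $(Z,Y)$, she would receive $Y_j$. This is impossible, since $Y_j$ intersects both $Z_i$ and $X_i$.

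\emph{Step 3.} Taking $Z=X$ shows that each pair has exactly one winner. For pairwise adjacent $X,Y,Z$, Steps 1 and 2 show that $(X,Y)$ and $(Z,Y)$ have the same winner. Interchanging the roles of $i$ and $j$, so do $(X,Y)$ and $(X,Z)$.

The splits adjacent to $A$ correspond to the pairs $(b,c)\in A_i\times A_j$, and two of them are adjacent if they share a coordinate. They form a connected graph, which has an edge because $q_i\ge2$. Thus all pairs $(X,A)$ have the same winner, and all pairs $(A,X)$ have the same winner. For an edge $\{X,Z\}$, the pairs $(X,A)$, $(X,Z)$ and $(A,Z)$ have the same winner, so the two winners coincide. If the winner is $i$ we get (b1), and otherwise we get (b2).
\end{proof}

Fix a large agent $i$. Let $J(A)$ be the set of agents $j\ne i$ for whom (b1) fails. These are the agents \emph{ahead of $i$} at $A$. At every profile with outcome $A$ we have the following.
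\begin{enumerate}
\item[(E1)] If $b\in A_i$, and $c$ is held neither by $i$ nor by an agent of $J(A)$, then $A_i-b+c$ is in $i$'s menu.
\item[(E2)] If $j\in J(A)$, then each good of $A_i$ occurs in some bundle of $j$'s menu.
\end{enumerate}

\subsubsection{The Menu of a Large Agent}

\begin{lemma}\label{lem:theft}
Suppose the outcome is $A$, and the first good in $i$'s ranking is $y\in A_i$. Each agent $j\notin J(A)\cup\{i\}$ can switch to some ranking that starts with $y$ without changing the outcome.
\end{lemma}

\begin{proof}
By (F1), agent $j$ may list $A_j$ and then $y$. Move $y$ upward, past one good $c\in A_j$ at a time. Suppose the outcome is $A$ before a step.

By (E1) and $q_i\ge2$, the menu of $i$ has a bundle $T$ containing both $c$ and $y$. If $i$ listed $T$ first, then $j$ would not receive $c$, and by (F4) the step would have no effect. So $T$ is still in $i$'s menu after the step. By (F3), agent $i$ receives $y$ after the step under her actual ranking. Therefore $j$ does not receive $y$, and (F4), applied to the reverse swap, shows that the outcome is still $A$.
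\end{proof}

\begin{lemma}\label{lem:overlap}
Fix the reports of all agents except $i$. Let $A$ and $B$ be the outcomes of two reports of $i$, with $A_i\cap B_i\neq\emptyset$. Then $J(A)=J(B)$, and each unit agent in this set receives the same good in $A$ and in $B$.
\end{lemma}

\begin{proof}
Take $y\in A_i\cap B_i$. Let $\alpha$ and $\beta$ be rankings that start with $y$ and list $A_i$ first and $B_i$ first, respectively. By (F1) they give the outcomes $A$ and $B$. No agent $j\ne i$ has a report for which
\begin{equation}\label{eq:bad}
\text{the outcome is $A$ when $i$ reports $\alpha$, and $j$ receives $y$ when $i$ reports $\beta$.}
\end{equation}
Indeed, the first part puts $y$ in a bundle of $i$'s menu, so $i$ receives $y$ under $\beta$ by (F3).

Suppose $j\in J(B)\setminus J(A)$. Apply Lemma~\ref{lem:theft} with $i$ reporting $\alpha$. The resulting ranking of $j$ starts with $y$, so it satisfies \eqref{eq:bad}, by (E2) for $B$ and (F3). This is a contradiction. By symmetry, $J(A)=J(B)$.

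Suppose a unit agent $j$ in this set has $A_j\ne B_j$. By symmetry, assume that she prefers $A_j$. When $i$ reports $\beta$, the menu of $j$ contains $\{y\}$ by (E2), and does not contain $A_j$ by truthfulness. So a ranking that lists $A_j$ and then $y$ satisfies \eqref{eq:bad}, again a contradiction.
\end{proof}

Let $\mu$ be a partial matching of a set $J$ of unit agents, and let $R$ be the set of goods it does not use. Call an outcome $A$ \emph{regular} (for $\mu$ and $i$) if it extends $\mu$ and $J(A)=J$.

\begin{lemma}\label{lem:menu}
If $h(P)$ is regular, then $i$'s menu at $P$ consists exactly of the $q_i$-subsets of $R$, and every report of $i$ gives a regular outcome.
\end{lemma}

\begin{proof}
\emph{Step 1: all $q_i$-subsets of $R$ are in the menu, and every bundle of the menu that intersects $R$ gives a regular outcome, and so is contained in $R$.} Suppose a bundle $T$ of the menu gives a regular outcome. By (E1), $T-b+c$ is in the menu for all $b\in T$ and $c\in R\setminus T$. It intersects $T$ because $q_i\ge2$, so its outcome is regular by Lemma~\ref{lem:overlap}. Starting from $h_i(P)$, such exchanges reach every $q_i$-subset of $R$. Any bundle that intersects $R$ intersects one of these subsets, and Lemma~\ref{lem:overlap} applies again.

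\emph{Step 2: there are no other bundles.} Suppose some bundle of the menu contains a good $x\notin R$. Let $\sigma$ be a ranking that lists $x$ and then $R$, and let $B=h(\sigma,P_{-i})$. Then $x\in B_i$, so $B_i\cap R=\emptyset$ by Step 1. There are only $|J|$ goods outside $R$, and $i$ holds some of them. Hence some $j\in J$ receives a good $z\in R$ in $B$.

We have $j\in J(B)$. Otherwise (E1) would put $B_i-x+z$ in the menu, and this bundle intersects $R$ without being contained in it. Also, $j$ ranks $\mu_j$ above $z$. Indeed, when $i$ takes a $q_i$-subset of $R$ containing $z$, agent $j$ receives $\mu_j$ although $\{z\}$ is in her menu by (E2). So when $i$ reports $\sigma$, the menu of $j$ contains $\{x\}$ by (E2), and does not contain $\{\mu_j\}$ by truthfulness. In particular $x\ne\mu_j$.

Let $j$ switch to a ranking that lists $\mu_j$ and then $x$. When $i$ reports $\sigma$, agent $j$ now receives $x$. When $i$ reports $P_i$, the outcome is still $h(P)$ by (F1), so Step 1 applies to the new profile as well. Under $\sigma$ agent $i$ does not receive $x$, so by (F3) she receives her first good of $R$. By Step 1 this outcome is regular, and $j$ receives $\mu_j$. This is a contradiction.
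\end{proof}

\begin{lemma}\label{lem:others}
If $h(P)$ is regular, then so is $h(P')$ for every $P'$ that agrees with $P$ on $J$.
\end{lemma}

\begin{proof}
Changes by $i$ are covered by Lemma~\ref{lem:menu}. It remains to consider one agent $k\notin J\cup\{i\}$ who swaps two consecutive goods, $a$ preceding $b$. By Lemma~\ref{lem:menu}, some report of $i$ gives a regular outcome in which $k$ does not receive $a$: if $a\in R$ then $i$ can take it, and otherwise it goes to an agent of $J$. For this report of $i$, the swap keeps the outcome, by (F4). Now Lemma~\ref{lem:menu}, applied after the swap, shows that every report of $i$ gives a regular outcome.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:lex}}

We use induction on the number of large agents. Let $U$ be the set of unit agents.

First we observe that (T2) is automatic. Suppose $t$ satisfies (T1) and $h(P)$ always extends $t(P_U)$. Let $\mu=t(P_U)$, and let $\nu$ be an assignment that each matched agent weakly prefers to $\mu$. Extend $\nu$ to a $q$-allocation $A$. Let every agent list her bundle in $A$ first, with $\mu_j$ next for each matched $j$ with $\nu_j\neq\mu_j$. The outcome is $A$ by (F2), and it extends $\mu$ by (T1). Hence $\nu=\mu$.

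If there are no large agents, then $t=h$ satisfies (T1) by Lemma~\ref{lem:mono}, and we are done. Assume now that there is a large agent. Let $\sigma$ be a profile of $U$. Call a pair $(\mu,i)$, consisting of a partial matching of unit agents and a large agent, \emph{decisive at $\sigma$} if the following holds. Whenever the matched agents report as in $\sigma$, the outcome extends $\mu$, and $i$'s menu consists of all $q_i$-subsets of the goods not used by $\mu$.

\emph{A decisive pair exists.} Complete $\sigma$ by giving all large agents the same ranking, and let $A$ be the outcome. Let $y$ be the first good in this ranking that is held by a large agent, and let $i$ be its holder. By (E2) and (F3), a large agent ahead of $i$ would receive $y$ or an earlier good. So $J(A)$ contains only unit agents. Let $\mu$ be the restriction of $A$ to $J(A)$. Then $A$ is regular, and $(\mu,i)$ is decisive by Lemmas~\ref{lem:menu} and~\ref{lem:others}.

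\emph{It is unique.} Let $(\mu',i')$ also be decisive at $\sigma$. Both matchings are contained in $A$, so neither uses $y$. If $i\ne i'$ and both rank $y$ first, both receive it, which is impossible. So $i=i'$. Her menu shows that $\mu$ and $\mu'$ use the same goods, and hence $\mu=\mu'$.

\emph{The first round.} Define $t(\sigma)=\mu$, and let $\sigma'$ be as in (T1). Whatever the other agents report, moving the matched agents from $\sigma$ to $\sigma'$ keeps the outcome, by Lemma~\ref{lem:mono}. So $(\mu,i)$ is decisive at $\sigma'$, and (T1) follows from uniqueness. Thus $t$ is a trading round. We may take $\sigma'$ to be a fixed profile, depending only on $\mu$, in which each matched agent $j$ lists $\mu_j$ first. Hence $i$ is determined by $\mu$.

\emph{The continuation.} Fix a result $\mu$ of $t$ and a possible pick $T$ of its large agent $i$, and let $W$ be the set of remaining goods. Fix reports in which the matched agents list their goods first and $i$ lists $T$ first. These agents then receive $\mu$ and $T$ regardless of the other reports. The menus of the other agents consist of subsets of $W$. So, by truthfulness and non-bossiness, only their rankings of $W$ matter.

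This defines a truthful and non-bossy mechanism on $W$. By (F2), its outcomes are all allocations with the remaining quotas. By induction it is a trade-and-pick mechanism. By (F1), it gives the remaining bundles at every profile whose first round and first pick are $\mu$ and $T$. \qed

\subsection{Main Characterization Result: Allocation under Strict Preferences}\label{sec:extend}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:size}]
Lemma~\ref{lem:easy} gives one direction. For the other, Lemma~\ref{lem:quotas} and Proposition~\ref{prop:lex} give a trade-and-pick mechanism $g$ with quotas $q$ such that $f=g$ on $\LL^n$. Suppose $f\neq g$ on $\PP^n$. Choose $P$ with $B=f(P)\ne g(P)$ for which the set $D=\{i:P_i\notin\LL\}$ is as small as possible. Then $D\ne\emptyset$.

Let $i\in D$. By minimality, $f$ and $g$ agree whenever $i$ switches to a report in $\LL$. Under $g$ she obtains any bundle of her $g$-menu by listing it first. Hence
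\begin{equation}\label{eq:menus}
\text{the $g$-menu of each $i\in D$ is contained in her $f$-menu.}
\end{equation}
This holds at every profile whose reports outside $\LL$ are those of the agents in $D$.

Let $\sigma\in\LL$ list $B_i$ first, and put $C=f(\sigma,P_{-i})=g(\sigma,P_{-i})$. Suppose $C_i=B_i$. Then $C=B$, as $f$ is non-bossy. Also $B_i$ lies in $i$'s $g$-menu, and by \eqref{eq:menus} it is her best bundle there under $P_i$. So $g(P)=C=B$, as $g$ is truthful and non-bossy. This is a contradiction. Therefore $C_i\ne B_i$, and $\sigma$ strictly prefers $C_i$ to $B_i$. By (L2), sets of size $q_i$ have a better size than $B_i$.

Let $A$ be a $q$-allocation nested with $B$. By the previous paragraph, and since preferences are strict and monotone, every $i\in D$ strictly prefers $A_i$ to $B_i$. Move each agent $k\notin D$ to a member of $\LL$ in which both $A_k$ and $B_k$ are prefixes, and call the new profile $P'$. By (L2) these moves are push-ups, so $f(P')=B$.

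Some $i\in D$ weakly prefers $g_i(P')$ to $A_i$. This is clear if $g(P')=A$. Otherwise, by Lemma~\ref{lem:easy}, some agent strictly prefers her bundle in $g(P')$ to her bundle in $A$. She belongs to $D$, since every $k\notin D$ ranks $A_k$ first among the sets of size $q_k$. By \eqref{eq:menus}, agent $i$ can obtain $g_i(P')$ under $f$, and she strictly prefers it to $B_i=f_i(P')$. This contradicts truthfulness.
\end{proof}

The proof of the corollary uses the identical-profile argument of Svensson \cite{Svensson}, which also appears in \cite{Hatfield,HL,BM}.

\begin{proof}[Proof of Corollary~\ref{cor:neutral}]
Serial-quota mechanisms are neutral. Conversely, the outcomes at identical profiles from $\LL$ are all the relabelings of one allocation, so $f$ is a trade-and-pick mechanism. At an identical profile, every pick takes a prefix of the remaining goods, and by (T2) so does every round. Hence the agents receive consecutive blocks of the ranking, in some order $p_1,\dots,p_n$. By neutrality, the same order works for all rankings.

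Given $P$, let $A$ be the outcome of the serial-quota mechanism with this order and the quotas of $f$. Let $\sigma\in\LL$ list $A_{p_1},A_{p_2},\dots,A_{p_n}$ in turn. Then $f(\sigma,\dots,\sigma)=A$. A set of size $q_i$ that $P_i$ strictly prefers to $A_i$ contains a good of an earlier agent, so $\sigma$ also prefers it to $A_i$. All bundles in $i$'s menu have size $q_i$. By Lemma~\ref{lem:mono}, moving the agents one at a time from $\sigma$ to $P_i$ keeps the outcome $A$.
\end{proof}

\section{Implications for Cardinal Preferences and for Ties}

Two valuations that induce the same strict preference select the same bundle from any menu. So a truthful and non-bossy mechanism on strict valuations depends only on the induced preferences, as observed in \cite{BM}. Our ordinal results therefore apply to such mechanisms.

\begin{proof}[Proof of Application~\ref{app:convex}]
By Corollary~\ref{cor:neutral}, it suffices to show that $\VV$ induces every size-lexicographic preference. This is trivial for $m=1$, so let $m\ge2$. View additive valuations as vectors, and take $v\in\VV_{\neq}$. Its entries are distinct, and their mean $c$ is positive for goods and negative for chores.

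The differences between $v$ and its images under transpositions span the space of vectors with sum zero. So the convex hull of the permutations of $v$ contains a neighborhood of its barycenter $c\mathbf 1$ within the hyperplane of vectors with mean $c$. For a ranking $(e_1,\dots,e_m)$, let $u(e_k)=2^{-k}$, and let $\bar u$ be the mean of $u$. For small $\varepsilon>0$, the vector $c\mathbf 1+\varepsilon(u-\bar u\mathbf 1)$ lies in $\VV$ and induces the size-lexicographic preference of this ranking.
\end{proof}

\begin{proof}[Proof of Application~\ref{app:ties}]
Under (ii) bundle sizes are constant, so (i) holds. Assume (i). Then an agent who switches to a lexicographic preference listing her bundle first keeps the outcome, since the only better sets are proper supersets. So the restriction of $f$ to lexicographic profiles has the same range as $f$. By Theorem~\ref{thm:main} this restriction is a trade-and-pick mechanism $g$, and all outcomes of $f$ have its quotas $q$.

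Let $B=f(P)$. For each $k$, let $P'_k$ be a strict refinement of $P_k$ that ranks $B_k$ above all sets tied with it. Define a lexicographic profile $\sigma$ as follows. A unit agent $k$ ranks the goods as $P'_k$ ranks the singletons, and any other agent $k$ lists $B_k$ first. By Lemma~\ref{lem:mono}, moving any set of agents from $P$ to $\sigma$ keeps the outcome $B$. In particular $g(\sigma)=B$.

For a large agent $i$ we also have $f(P_i,\sigma_{-i})=B$. Her menu at this profile contains all $q_i$-subsets of the goods left at her turn in the run of $g$ on $\sigma$. So $B_i$ is the best of these under $P'_i$. Hence the runs of $g$ on $\sigma$ and on $P'$ coincide step by step, and $g(P')=B$.
\end{proof}

Condition (i) can fail when goods may be worthless. For example, give everything to agent $1$ unless she reports complete indifference, in which case give everything to agent $2$.

\section{Implications for Fair Division}\label{sec:fair}

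The \emph{maximin share} of an agent is the largest value that the worst part can have for her, over all partitions of $\MM$ into $n$ parts. A mechanism is \emph{$\rho$-MMS} if every agent always gets at least a $\rho$ fraction of this share. It is \emph{EF1} if any envy toward a bundle can be eliminated by removing one good from that bundle. The MMS bound of Application~\ref{app:fair} is attained by a serial-quota mechanism, and was proved for serial-quota mechanisms in \cite{ABM}.

\begin{proof}[Proof of Application~\ref{app:fair}]
By Theorem~\ref{thm:main}, $f$ is a trade-and-pick mechanism. Fix a ranking, and give all agents the same strict additive valuation, decreasing along it. The outcome does not depend on the valuation chosen, and, as in the proof of Corollary~\ref{cor:neutral}, it consists of consecutive blocks. Order the agents by their blocks, with empty blocks last. Every nonincreasing nonnegative value vector is a limit of such valuations. So any MMS or EF1 guarantee of $f$ holds for this allocation under every such vector.

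Suppose $f$ is $\rho$-MMS with $\rho>0$. Giving value $1$ to the first $n$ goods and $0$ to the rest shows that every agent holds one of these goods. So the first $n-1$ agents hold one good each. Now give value $m$ to the first $n-2$ goods and $1$ to the rest. The $(n-1)$-th agent gets value $1$, and her maximin share is at least $\lfloor(m-n+2)/2\rfloor$. This gives the bound on $\rho$.

Suppose $f$ is EF1. If an agent other than the last holds at least two goods, give value $1$ to all goods up to the end of her block and $0$ to the rest. Then EF1 fails for the last agent. So these agents hold at most one good each. Giving all goods value $1$ then shows that the last agent holds at most two. The quotas therefore sum to at most $n+1$.
\end{proof}

\appendix

\section{Proof of Claim~\ref{claim:tc}}\label{app:tc}

A trading round that matches everyone is truthful, non-bossy, and efficient, by Lemma~\ref{lem:easy}. Conversely, a house allocation mechanism with these properties satisfies (T1) by Lemma~\ref{lem:mono}, and (T2) is its efficiency.

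The proof of Lemma~\ref{lem:easy} does not use that pickers have quota at least two. So if $t$ is a trading round, then $t^+$ is truthful, non-bossy, and efficient.

Conversely, assume that $t^+$ has these properties. Let $t(\sigma)=\mu$, and let $R$ be the set of goods not used by $\mu$. The menu of the first additional agent consists of the goods of $R$, and $\mu$ is the part of the outcome outside $R$. So a change in $\sigma$ preserves $\mu$ if, for some report of the second additional agent, it preserves the outcome for every report of the first.

By Lemma~\ref{lem:mono}, this holds for the changes that (T1) allows matched agents to make. Now let an unmatched agent swap two consecutive goods, $a$ preceding $b$, and let the second additional agent rank $a$ first. Before the swap, $a$ is gone by the unmatched agent's turn, whatever the first additional agent reports. So the swap keeps the outcome, by Lemma~\ref{lem:mono}. This proves (T1). Efficiency gives (F2) for $t^+$, and (T2) then follows as at the start of the proof of Proposition~\ref{prop:lex}. \qed

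\section{Necessity of the Assumptions}\label{app:examples}

\begin{example}[Without quota-sovereignty]\label{ex:range}
Let $\MM=\{a,b,c\}$. Output $(\{b\},\{a,c\})$ if both agents prefer it to $(\{a\},\{b,c\})$, and output the latter otherwise. This mechanism is truthful and non-bossy, and it misses only one $(1,2)$-allocation. Neither agent is a dictator, even over the two possible outcomes.

More generally, let $\MM$ be a disjoint union of sets $O_1,\dots,O_n$. Take any truthful and non-bossy rule that receives a ranking of $O_i$ from each agent $i$ and outputs an element of a given set $C\subseteq O_1\times\dots\times O_n$. Applied to the agents' preferences over singletons, it is a truthful and non-bossy allocation mechanism. So a characterization with no condition on the range must cover the group strategy-proof rules for every constraint in the model of \cite{RA}, including voting and two-sided matching.
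\end{example}

\begin{example}[Without a condition on the preferences]
Let $\MM=\{a,b,c,d\}$. Take a strict preference that prefers larger sets and orders the pairs as
\[
ab\succ cd\succ ac\succ bd\succ ad\succ bc,
\]
and let $\PP$ consist of its relabelings. The two favorite pairs of agent $1$ partition $\MM$. Let agent $2$ choose one of them, and give the other to agent $1$.

Agent $2$ cannot gain by lying. A lie of agent $1$ either keeps the partition, and hence the outcome, or gives her a pair outside her top two. So this cut-and-choose mechanism is truthful. It is neutral, and it is non-bossy because the two bundles are complementary. Neither agent always receives her favorite pair, so it is not a trade-and-pick mechanism.
\end{example}

\end{document}
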